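# Universal Gaussian Approximations for Many-Server Queues with Overdispersed Arrivals and General Service and Patience Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a many-server queue with general service and patience distributions whose arrival rate is a possibly random function of time. We approximate the number in system by a convolution equation that retains the exact arrival rate and the kink at full occupancy, with Gaussian noise in place of the counting fluctuations. When the arrival rate is of order $\lambda$, we prove a nonuniform Berry–Esseen bound of the optimal order $\lambda^{-1/2}$. The bound is uniform over the number of servers and the time horizon, and the system may move freely among underload, critical load, and overload. In particular, the error in the mean queue length is a bounded number of customers. For Cox–Ingersoll–Ross (CIR) intensities with dispersion parameter $\alpha\in[0,1)$, the error in all tail probabilities, including the delay probability, is $O(\lambda^{-(1+\alpha)/2})$. This rate is sharp and carries over to the steady state. Our assumptions on the hazard rates admit phase-type and lognormal service times. The proof rests on a stability estimate for the linearized queue that holds however the system switches between having and not having a queue.

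## 1. Introduction

Capacity decisions in large service systems depend on the queue length, the abandonment rate, and the probability of delay. The systems that produce these quantities are far from Markovian. Their arrival rates vary with the time of day and fluctuate randomly around the forecast (Hong et al. 2026). Their service times are often close to lognormal, and their patience times are not exponential (Brown et al. 2005).

Huang, Ji, and Zhang (2026) quantified the effect of the random fluctuations. They consider exponential service and patience times and a doubly stochastic Poisson process (DSPP) whose CIR intensity has variance of order $\lambda^{1+\alpha}$. They show that a diffusion should keep the exact intensity. For smooth test functions, their CIR-preserving diffusion has scaled steady-state error $O(\lambda^{-(2+\alpha)/4})$ when the service and abandonment rates differ. They leave delay probabilities open.

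We ask how accurate an intensity-preserving approximation can be for the non-Markovian queue, with no model for the intensity and no relation between load and capacity. Three difficulties arise.

First, the state includes the ages of all customers in service and in queue. Estimates for finite-dimensional Poisson equations are therefore unavailable.

Second, the horizon is unbounded and the system may cross full occupancy at arbitrary times. Its linearization is a switched Volterra equation whose kernel can change sign, and stability of each regime does not imply stability under switching.

Third, the delay probability places a discontinuous test function on the kink of the dynamics. A direct Taylor expansion then loses a logarithmic factor.

### 1.1. Main Contributions

First, we prove a universal error bound for the $M_t/GI/n+GI$ queue (Theorem 1). It controls every tail probability of the number in system to order $\lambda^{-1/2}$. The constant depends on the arrival rate only through bounds on its ratio to $\lambda$, and does not depend on $n$ or the horizon. We know of no earlier bound of optimal order for this model.

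Second, we obtain bounds for DSPP arrivals by conditioning on the intensity (Theorem 2). The Wasserstein error is a bounded number of customers under a moment condition on the intensity. For the CIR model, both the time-congestion probability and the delay probability seen by customers have error $O(\lambda^{-(1+\alpha)/2})$.

Third, we show that the linearized queue forgets a perturbation faster than any power of time, uniformly over all switching patterns (Lemma EC.1). This one estimate supplies both the moment bounds and the decay of the derivative bounds, so no Lyapunov function is needed.

### 1.2. Related Works

**Limits for Non-Markovian Many-Server Queues.** Reed (2009) obtained a convolution equation as the limit of the $G/GI/n$ queue in the regime of Halfin and Whitt (1981). Dai et al. (2010) and Mandelbaum and Momčilović (2012) treat abandonment. Steady-state limits were proved by Dai et al. (2014) for phase-type service with abandonment, and by Aghajani and Ramanan (2020) for smooth service laws without it. For time-varying arrivals, Mandelbaum et al. (1998) and Liu and Whitt (2014) prove finite-horizon limits with exponential service. These results give no steady-state or uniform-in-time error rate.

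Our fluid model is the standard one (Kang and Ramanan 2010, Liu and Whitt 2012, Zhang 2013). Long and Zhang (2014) and Atar et al. (2021) study its long-time behavior under constant arrival rates. We borrow the patience-clock measure from Kang and Ramanan (2010), the age martingales from Kaspi and Ramanan (2013), and the use of conditional survival functions from Aghajani and Ramanan (2020).

**Pre-Limit Error Bounds.** Gurvich et al. (2014) and Braverman et al. (2016) prove bounds for the stationary Erlang-A queue that hold across load regimes. Huang and Gurvich (2018) do so for a single server. The closest result with nonexponential service is that of Braverman and Dai (2017), who prove an $O(\lambda^{-1/2})$ Wasserstein bound for the stationary $M/Ph/n+M$ queue in the Halfin–Whitt regime. Braverman and Scully (2024) treat general primitives in other models.

Our generator comparison is a continuous-time form of the replacement method of Lindeberg (1922). Jin et al. (2026) use a related Duhamel argument for Markovian queues. Smoothing the kink and integrating by parts against the Gaussian noise follows Huang, Ji, and Zhang (2026).

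### 1.3. Notation and Organization

Write $\langle t\rangle=1+|t|$, $\bar F=1-F$, and $(g*g')(t)=\int_0^t g(t-r)g'(r)\,dr$. The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$, and $\nu(\varphi)=\int\varphi\,d\nu$.

Section 2 defines the queue and its approximation. Section 3 gives the universal bound, and Section 4 applies it to overdispersed arrivals. Section 5 discusses modeling implications, and Section 6 concludes. Proofs are in the supplementary material.

## 2. Problem Formulation

The system has $n\ge1$ servers, serves in order of arrival without idling, and is empty at time $0$. Arrivals are Poisson with rate function $I$, which is deterministic until Section 4. Service times have distribution $F$, density $f$, and hazard rate $\mu(\cdot)$. Patience times have distribution $G$ and hazard rate $\theta(\cdot)$. A customer leaves if her patience runs out before service begins. All primitives are independent. Let $X(t)$ be the number in system and $Q(t)=(X(t)-n)^+$.

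**Assumption 1.** (i) $F$ has finite moments of all orders, and $\mu$ is bounded, Lipschitz, and positive on $(0,\infty)$.

(ii) $\theta$ is Lipschitz, $0<\theta_0\le\theta(a)\le\theta_1$, and $|\theta'(a)|\le C_\theta\bar G(a)/\langle a\rangle$ for a constant $C_\theta$.

Part (i) includes phase-type and lognormal laws. Part (ii) includes exponential patience and every positive Lipschitz hazard rate that is eventually constant.

**Assumption 2.** For an observation time $T\ge1$, a scale $\lambda\ge1$, and a number $w\ge1$, the measurable function $I$ satisfies
$$\frac{\lambda}{w\langle T-t\rangle}\le I(t)\le w\langle T-t\rangle\,\lambda,\qquad 0\le t\le T .$$

Rates in $[\lambda/w,w\lambda]$ qualify for every $T$. The factor $\langle T-t\rangle$ also admits paths of unbounded stationary processes.

### 2.1. Patience Clocks and the Fluid Model

Let each customer's patience clock keep running after service begins. Let $P_t$ be the point measure of the ages of the clocks that have not rung by time $t$. It is a Poisson random measure with mean
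$$\bar P_t(da)=I(t-a)\,\bar G(a)\,\mathbb I\{a\le t\}\,da .$$
The waiting customers are its $Q(t)$ youngest points. If $H_t$ is the age of the oldest of them (zero if there is none), the abandonment rate is $\Gamma(t)=\int_{[0,H_t]}\theta\,dP_t$.

Define $\mathsf a_t(x)=\int_0^H\theta\,d\bar P_t$, where $H\le t$ solves $\bar P_t[0,H]=x$. Extend $\mathsf a_t$ with slope $\theta_0$ beyond the total mass of $\bar P_t$. The fluid model is
$$\bar X=\bar F*(I-\bar\Gamma)+f*\bar Q,\qquad \bar Q=(\bar X-n)^+,\qquad \bar\Gamma(t)=\mathsf a_t(\bar Q(t)).\tag{1}$$
Its head-of-line age $\bar H_t\le t$, cumulative service entries $\bar J$, and in-service age measure $\bar\nu_t$ are given by
$$\bar P_t[0,\bar H_t]=\bar Q(t),\qquad \bar J(t)=\int_0^t(I-\bar\Gamma)\,dr-\bar Q(t),\qquad \bar\nu_t(da)=\bar F(a)\,\bar J'(t-a)\,\mathbb I\{a\le t\}\,da .$$
Section EC.1.2 checks that these are well defined and that $\bar J'\ge0$.

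### 2.2. The Gaussian Approximation

We linearize the abandonment rate around $\bar H_t$. Put
$$\bar\theta(t)=\theta(\bar H_t),\qquad \phi_t(a)=\big(\theta(a)-\bar\theta(t)\big)\mathbb I\{a\le\bar H_t\},\qquad \mathcal E(t)=\Gamma(t)-\bar\theta(t)Q(t)-P_t(\phi_t).\tag{2}$$
The remainder $\mathcal E$ will be of order one. An unrung clock of age $a$ at time $s$ has expected contribution
$$\beta_{s,a}(t)=\phi_t(a+t-s)\,\frac{\bar G(a+t-s)}{\bar G(a)}\,\mathbb I\{t\ge s\}$$
to $P_t(\phi_t)$. Table 1 assigns to each event $e$ at time $s$ a fluid rate and a deterministic response $\eta_{s,e}$. Responses vanish before $s$.

**Table 1.** Events, fluid rates, and responses.

| Event $e$ | Rate $\bar\Lambda_s(de)$ | Response $\eta_{s,e}(t)$, $t\ge s$ |
|---|---|---|
| Arrival | $I(s)$ | $\bar F(t-s)-(\bar F*\beta_{s,0})(t)$ |
| Service completion at age $a$ | $\mu(a)\bar\nu_s(da)$ | $-\bar F(a+t-s)/\bar F(a)$ |
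| Clock rings at age $a$, customer waiting | $\theta(a)\mathbb I\{a\le\bar H_s\}\bar P_s(da)$ | $-\bar F(t-s)+(\bar F*\beta_{s,a})(t)$ |
| Clock rings at age $a$, customer no longer waiting | $\theta(a)\mathbb I\{a>\bar H_s\}\bar P_s(da)$ | $(\bar F*\beta_{s,a})(t)$ |

Let $\tilde\Pi$ be the compensated point process of actual events, and set
$$M(t)=\int\eta_{s,e}(t)\,\tilde\Pi(ds,de),\qquad k(t,r)=f(t-r)-\bar\theta(r)\bar F(t-r).$$
Section EC.1.2 shows that the queue satisfies
$$X(t)=\bar X(t)+M(t)+\int_0^tk(t,r)\big[Q(r)-\bar Q(r)\big]dr-(\bar F*\mathcal E)(t).\tag{3}$$
Let $W$ be Gaussian white noise with variance measure $\bar\Lambda_s(de)\,ds$, independent of the queue, and put $N(t)=\int\eta_{s,e}(t)\,W(ds,de)$. Our approximation is the unique continuous solution of
$$Y(t)=\bar X(t)+N(t)+\int_0^tk(t,r)\big[(Y(r)-n)^+-\bar Q(r)\big]dr.\tag{4}$$

With exponential service and patience times, (4) becomes
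$$dY=\big[I-\mu(Y\wedge n)-\theta(Y-n)^+\big]dt+\sqrt{I+\mu(\bar X\wedge n)+\theta\bar Q}\;dB .$$
This is the queue equation of the CIR-preserving diffusion of Huang, Ji, and Zhang (2026), with their variance rate $2\lambda$ replaced by the fluid rate of arrivals and departures.

## 3. Analysis of the Gaussian Approximation

### 3.1. Universal Error Bounds

**Theorem 1.** *Suppose Assumption 1 holds, and fix $j\ge2$. There are constants $C,K$, depending only on $F$, $G$, and $j$, with the following property. For every $n\ge1$, every $(T,\lambda,w,I)$ satisfying Assumption 2, and every $y\in\mathbb R$,*
$$\big|\mathbb P(X(T)\ge y)-\mathbb P(Y(T)\ge y)\big|\le\frac{Cw^K}{\sqrt\lambda}\left(1+\frac{|y-\bar X(T)|}{\sqrt\lambda}\right)^{-j}.\tag{5}$$

The choice $y=n$ gives the delay probability. Integrating over $y$ gives bounds in unscaled units.

**Corollary 1.** *Under the same assumptions, every 1-Lipschitz function $h$ satisfies*
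$$|\mathbb Eh(X(T))-\mathbb Eh(Y(T))|\le Cw^K.$$
*Moreover, the mean abandonment rate $\mathbb E\Gamma(T)$ is within $Cw^K$ of*
$$\bar\Gamma(T)+\bar\theta(T)\big[\mathbb E(Y(T)-n)^+-\bar Q(T)\big].$$

### 3.2. Sharpness

No approximation with a continuous distribution can improve the order in Theorem 1.

**Proposition 1.** *Under Assumptions 1 and 2, $Y(T)$ has no atoms. Every random variable $Y'$ without atoms satisfies*
$$\sup_y|\mathbb P(X(T)\ge y)-\mathbb P(Y'\ge y)|\ge\big(Cw^K\sqrt\lambda\big)^{-1}.$$

### 3.3. Generator Comparison and Derivative Bounds

The proof has three steps.

First, a change of variables turns the linearization of (3) into a system in which each value is an average of earlier values. Positive abandonment forces the oscillation of this system to contract, whatever the switching pattern.

Second, we drive (4) by the true noise up to time $s$ and by Gaussian noise afterward, and differentiate in $s$. This produces a variance mismatch and a third-order remainder, each of order $\lambda^{-1/2}$. The Gaussian arrival noise smooths the kink. The result is a bound for test functions whose derivative has bounded variation, with an extra gain when the support is short.

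Third, we compare $X$ near time $T$ with a random walk that jumps at the fluid rates. This expresses a tail probability through the drift of $X$ and smooth kernels. The gain from the second step makes the resulting time integral converge, which removes the logarithm.

## 4. Analysis under Overdispersed Arrivals

Now let $I$ be random and independent of the service and patience times. Define $\bar X$ and $Y$ conditionally on its path, and let $w$ be the smallest number for which Assumption 2 holds. The main example is the stationary CIR process of Hong et al. (2026),
$$dI=\kappa(\lambda-I)\,dt+\sigma\sqrt{\lambda^\alpha I}\,dB,\qquad \kappa,\sigma>0,\quad\alpha\in[0,1).\tag{6}$$

**Theorem 2.** *Suppose Assumption 1 holds.*

*(a) For any random intensity, all $n\ge1$ and $T\ge1$, and every 1-Lipschitz $h$,*
$$|\mathbb Eh(X(T))-\mathbb Eh(Y(T))|\le C\,\mathbb Ew^K,$$
*provided the right side is finite. Here $C,K$ depend only on $F,G$.*

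*(b) Under (6) there are $C',\lambda_0$, depending only on $F,G,\kappa,\sigma,\alpha$, such that the following holds for $\lambda\ge\lambda_0$, $n\ge1$, and $T\ge1$. The error in (a) is at most $C'$, and for $i\in\{0,1\}$,*
$$\sup_y\Big|\mathbb E\Big[\big(\tfrac{I(T)}\lambda\big)^i\,\mathbb I\{X(T)\ge y\}\Big]-\mathbb E\Big[\big(\tfrac{I(T)}\lambda\big)^i\,\mathbb I\{Y(T)\ge y\}\Big]\Big|\le C'\lambda^{-(1+\alpha)/2}.\tag{7}$$
*For $i=0$ the left side is also at least $\lambda^{-(1+\alpha)/2}/C'$.*

*(c) Under (6), $(I(T),X(T))$ converges in total variation to a stationary pair as $T\to\infty$. The upper bounds in (b) hold, as bounds on the limit superior in $T$, with this pair in place of $(I(T),X(T))$.*

At $y=n$, the case $i=0$ is the time-congestion probability and the case $i=1$ is the delay probability seen by customers. These are the two quantities singled out by Huang, Ji, and Zhang (2026). Theorem 2 concerns (4), not their constant-variance diffusion.

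## 5. Modeling Implications

Conditionally on the intensity, the error (5) is concentrated within a few multiples of $\sqrt\lambda$ of the fluid path. Overdispersion spreads that path over a range of order $\lambda^{(1+\alpha)/2}$. This is why the unconditional error in (7) improves as $\alpha$ grows.

Uniformity in $n$ also gives a staffing guarantee. Let $c>0$, and choose $n$ to minimize $n+c\,\mathbb E(Y(T)-n)^+$. By Theorem 2(a), its true cost $n+c\,\mathbb EQ(T)$ exceeds the minimum over all staffing levels by at most $2cC\,\mathbb Ew^K$. For the CIR model this gap stays bounded as $\lambda$ grows, and the load regime need not be identified in advance.

## 6. Conclusion

One Gaussian-driven equation approximates the $M_t/GI/n+GI$ queue to within a bounded number of customers, in every load regime and over every horizon. Conditioning transfers the result to overdispersed arrivals.

Several questions remain. Our constants are not explicit, and we have not studied the numerical solution of (4). The proof needs smooth hazard rates and a patience hazard bounded away from zero. It also assumes a constant number of servers. Time-varying staffing would add a constraint on service entries whenever capacity falls.

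---

# Supplementary Material

Constants $C$ and $c>0$ depend only on $F$, $G$, and the exponents $j,p,q,\gamma$ in use. Put $w_t=w\langle T-t\rangle$, so that $w_t\le w_r\le\langle t-r\rangle w_t$ for $r\le t$. The symbol $\mathsf C_t$ denotes a quantity $Cw_t^K$, where $K$ may depend on $j$ but **not on the decay exponent $p$**. Sections EC.1 and EC.2 need only $T\ge1/2$. We write
$$\delta=\lambda^{-1/2},\qquad \hat X_t=\delta\big(X(t)-\bar X(t)\big),\qquad \hat Y_t=\delta\big(Y(t)-\bar X(t)\big),\qquad \ell(y,d)=(1+|y|/d)^{-2}.$$
By Assumption 1, $f+|f'|\le C\bar F$, and every positive power of $\bar F$ decays faster than any polynomial.

## EC.1. Stability and Moment Bounds

### EC.1.1. A Resolvent Bound under Arbitrary Switching

**Lemma EC.1.** *Let $\chi:[0,\infty)\to[0,1]$ and $\vartheta:[0,\infty)\to[\theta_0,\theta_1]$ be measurable. Put $k_\vartheta(t,r)=f(t-r)-\vartheta(r)\bar F(t-r)$, and let $R$ solve*
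$$R(t,r)=k_\vartheta(t,r)+\int_r^tk_\vartheta(t,r')\chi(r')R(r',r)\,dr' .$$
*For every $p$, we have $|R(t,r)|\le C\langle t-r\rangle^{-p}$, uniformly in $\chi$ and $\vartheta$. Consequently, the solution of $\xi(t)=g(t)+\int_0^tk_\vartheta(t,r)\chi(r)\xi(r)\,dr$ satisfies*
$$|\xi(t)|\le|g(t)|+C\int_0^t\langle t-r\rangle^{-p}|g(r)|\,dr.\tag{EC.1}$$

*Proof.* The solution is $\xi(t)=g(t)+\int_0^tR(t,r)\chi(r)g(r)\,dr$, so it suffices to bound $R$. By translation, take $r=0$ and write $\xi=R(\cdot,0)$. For $t\ge0$ set
$$y(t)=\vartheta(0)+\int_0^t\vartheta\chi\xi\,dr,\qquad u=y+\chi\xi,\qquad v=y+\xi,$$
and let $u=0$ on negative times. Since $f*y=y-\vartheta(0)\bar F-\bar F*(\vartheta\chi\xi)$, we obtain
$$v(t)=f(t)+\int_{-\infty}^tf(t-r)u(r)\,dr,\qquad u=\chi v+(1-\chi)y,\qquad y'=\vartheta\chi(v-y).\tag{EC.2}$$

*A minimum principle.* Suppose $y(t_1)\ge m$ and, for $t\ge t_1$,
$$v(t)-m\ge\int_{t_1}^tf(t-r)(u(r)-m)\,dr-\epsilon(t-t_1),$$
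where $\epsilon\ge0$ is nonincreasing. We claim that
$$u,v,y\ge m-C_0\sum_{i\ge0}\epsilon(i)\quad\text{on }[t_1,\infty),\qquad C_0=1/\bar F(1).$$
Let $d_0=0$, and let $d_i$ be the supremum of $(m-v)^+$ on $[t_1,t_1+i]$ for $i\ge1$. By (EC.2), $y$ is an average of $y(t_1)$ and earlier values of $v$. So $d_i$ also bounds $m-y$ and $m-u$ on that interval. On $[t_1+i,t_1+i+1]$ we therefore have
$$m-v\le\epsilon(i)+F(1)d_{i+1}+\bar F(1)d_i .$$
Hence $d_{i+1}\le d_i+C_0\epsilon(i)$, proving the claim. The mirror statement holds for upper bounds. Taking $t_1=0$ shows that $u,v,y$ are bounded by a constant.

*Contraction.* Let $O(t)$ be the length of the smallest closed interval containing the values of $v$ and $y$ on $[t,\infty)$. Fix $L_0$ with $C_0\sum_i\bar F(L_0+i)\le1/2$. Given $t\ge0$ and $L\ge1$, put $t_0=t+L$ and $t_1=t_0+2+L_0$. The number
$$\mathcal M=\int_{t_0}^{t_0+1}\big[\chi v+(1-\chi)y(t_0)\big]dr$$
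lies in that interval.

Change the signs of $u,v,y$ if necessary, and subtract a common constant, including from $u$ on negative times. We may then assume that $u,v,y\in[0,O(t)]$ on $[t,\infty)$ and that $\mathcal M\ge O(t)/2$. Equations (EC.2) persist with source $\pm f$, and $|u|\le C$ everywhere.

For $r\ge t_0$, the equation for $y$ gives
$$y(r)\ge e^{-\theta_1(r-t_0)}\Big[y(t_0)+\theta_0\int_{t_0}^r\chi v\Big].$$
Thus $y\ge cO(t)$ on $[t_0+1,t_1]$, and $\int_{t_0}^{t_0+1}u\ge cO(t)$. Because $f\ge c$ on $[1,L_0+2]$, we get $v\ge cO(t)-C\bar F(L)$ on $[t_0+2,t_1]$. So there is a constant $c_0\in(0,1)$ with
$$u,y\ge m:=c_0O(t)-C\bar F(L)\quad\text{on }[t_0+2,t_1].$$
The minimum principle applies at $t_1$ with $\epsilon(a)=c_0O(t)\bar F(L_0+a)+C\bar F(L+a)$. It yields
$$O(t+L+L_0+2)\le(1-c_0/2)\,O(t)+C\sum_i\bar F(L+i).$$
To bound $O(t)$ for large $t$, take $L=\sqrt t$ and iterate from time zero. This shows that $O(t)$ decays faster than any power. Finally, $|\xi|=|v-y|\le O$. ∎

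### EC.1.2. The Fluid Model and the Exact Equation

The map $\mathsf a_t$ is increasing and $\theta_1$-Lipschitz, so (1) has a unique solution, which is Lipschitz on $[0,T]$. Integration by parts gives $\bar X-\bar Q=\bar F*\bar J'$.

Almost everywhere on $\{\bar Q=0\}$ we have $\bar J'=I$. On $\{\bar Q>0\}$, differentiating $\bar F*\bar J'=n$ gives $\bar J'=f*\bar J'$. Thus $\bar J'$ solves a Volterra equation with nonnegative data, and $\bar J'\ge0$.

It follows that $\bar Q'\le I-\mathsf a_t(\bar Q)$. The total mass of $\bar P_t$ solves the corresponding equality, so it dominates $\bar Q(t)$. Hence $\bar H_t$ is well defined and continuous. Also $\bar X'=I-\bar\Lambda^-$, where $\bar\Lambda^-_t=\bar\Gamma(t)+\bar\nu_t(\mu)$.

Let $\mathcal F_t$ record the events up to time $t$. Let $J(t)$ count service entries, and let $\nu_t$ be the point measure of ages in service. The event intensity $\Lambda_t(de)$ is given by Table 1 with $(\nu_t,P_t,H_t)$ in place of $(\bar\nu_t,\bar P_t,\bar H_t)$. Put $\Lambda_t^-=\Gamma(t)+\nu_t(\mu)$.

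For a customer who enters service at $r_0$, the process
$$r\mapsto\mathbb I\{\text{in service at }r\}\,\bar F(t-r_0)/\bar F(r-r_0)$$
is a martingale on $[r_0,t]$. Summing over customers and subtracting the fluid measure gives, for bounded $\varphi$,
$$(\nu_t-\bar\nu_t)(\varphi)=\int_0^t(\varphi\bar F)(t-r)\,d(J-\bar J)(r)-\int_{\text{completions}}\varphi(a+t-r)\frac{\bar F(a+t-r)}{\bar F(a)}\,d\tilde\Pi.\tag{EC.3}$$
The same argument for the clocks gives
$$(P_t-\bar P_t)(\phi_t)=\int_{\text{arrivals}}\beta_{r,0}(t)\,d\tilde\Pi-\int_{\text{rings}}\beta_{r,a}(t)\,d\tilde\Pi .$$
Conservation of customers and (2) give
$$\begin{aligned}d(J-\bar J)&=d\tilde\Pi_{\text{arrivals}}-d\tilde\Pi_{\text{abandonments}}-(\Gamma-\bar\Gamma)\,dt-d(Q-\bar Q),\\ \Gamma-\bar\Gamma&=\bar\theta\,(Q-\bar Q)+(P_t-\bar P_t)(\phi_t)+\mathcal E.\end{aligned}\tag{EC.4}$$
Take $\varphi=1$ in (EC.3), substitute these identities, and integrate the $d(Q-\bar Q)$ term by parts. This proves (3).

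We also need the drift $A_t=\bar\Lambda^-_t-\Lambda^-_t$ of $X-\bar X$. Let $\dot\eta$ be the $t$-derivative of $\eta$ after its initial jump, and define $\dot M,\dot N$ with $\dot\eta$ in place of $\eta$. Put
$$z_t=\delta(n-\bar X(t)),\qquad \pi_t(y)=(y-z_t)^+-(-z_t)^+,\qquad U_t=\delta\dot M(t)+\int_0^t\partial_tk(t,r)\pi_r(\hat X_r)\,dr .$$
Define $U_t^Y$ in the same way from $\dot N$ and $\hat Y$. By stochastic Fubini, $M(t)=\int_{s\le t}\eta_{s,e}(s)\,d\tilde\Pi+\int_0^t\dot M$, and similarly for $N$. Comparing drifts in (3) gives, for almost every $t$,
$$\delta A_t=U_t+k(t,t)\pi_t(\hat X_t)+\delta(f*\mathcal E-\mathcal E)(t).\tag{EC.5}$$
Likewise, $\hat Y$ has drift $\delta A_t^Y=U_t^Y+k(t,t)\pi_t(\hat Y_t)$ and a Gaussian martingale part with variance rate $(I+\bar\Lambda^-)/\lambda$.

### EC.1.3. Moment Bounds

Set $\varpi(e)=1/\bar F(a)$ for a completion at age $a$, and $\varpi(e)=1$ for other events. For $0<\gamma\le1$,
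$$\bar F(a+u)/\bar F(a)\le\bar F(u)^\gamma\bar F(a)^{-\gamma}.$$
The functions $\phi_t$ are uniformly bounded and Lipschitz, so $|\beta_{s,a}(t)|+|\partial_a\beta_{s,a}(t)|\le Ce^{-\theta_0(t-s)}$. Hence $\eta$ and $\dot\eta$ are uniformly bounded, and for all $p,\gamma>0$,
$$\big(|\eta_{s,e}|+|\dot\eta_{s,e}|+|\partial_a\eta_{s,e}|+|\partial_a\dot\eta_{s,e}|\big)(t)\le C\varpi(e)^\gamma\langle t-s\rangle^{-p}.\tag{EC.6}$$

**Lemma EC.2.** *Let $t\le T$ and $q\ge1$.*

*(a) If $0\le\gamma\le1/(4q)$, then $\|\Lambda_t(\varpi^\gamma)\|_q+\bar\Lambda_t(\varpi^\gamma)\le C\lambda w_t$.*

*(b) The $L^q$ norms of $M(t),\dot M(t),N(t),\dot N(t)$, and of their parts generated in any time interval, are at most $\mathsf C_t\sqrt\lambda$. The parts of $M(t)$ and $N(t)$ generated in $(s,t]$ also have norm at most $\mathsf C_s\big(\sqrt{\lambda(t-s)}+1\big)$.*

*(c) The $L^q$ norms of $\hat X_t,\hat Y_t,U_t,U^Y_t,\delta A^Y_t$, $\delta(\Gamma-\bar\Gamma)(t)$, and $\mathcal E(t)$ are at most $\mathsf C_t$. The same holds for $\delta A_t$ at almost every $t$.*

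*(d) There is a random variable $\Xi_t$ with $\|\Xi_t\|_2\le\mathsf C_t\sqrt\lambda$ such that $|(\Lambda_t-\bar\Lambda_t)(\varphi)|\le\Xi_t$ for all $\varphi$ that are absolutely continuous in age and satisfy $|\varphi|+|\partial_a\varphi|\le\varpi^{1/50}$.*

*Proof.* (a) A customer stays at most her patience time plus her service time. Thus $X(t)$, like the total mass of $P_t$, is dominated by a Poisson variable with mean at most $C\lambda w_t$.

The service entries in a unit interval are bounded by its initial queue plus its arrivals. Hence
$$\mathbb E\nu_t(\bar F^{-1/2})=\mathbb E\int\bar F(t-r)^{1/2}\,dJ(r)\le C\lambda w_t,$$
and the same argument applies to $\bar\nu_t$. By Hölder's inequality,
$$\nu_t(\bar F^{-\gamma})\le X(t)^{1-1/(2q)}\,\nu_t(\bar F^{-1/2})^{1/(2q)}.$$
A second application of Hölder's inequality proves (a).

(b) For $q\ge2$, Novikov's (1975) inequality states that
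$$\mathbb E\Big|\int\mathsf K\,d\tilde\Pi\Big|^q\le C\,\mathbb E\Big(\int\Lambda_r(\mathsf K^2)\,dr\Big)^{q/2}+C\,\mathbb E\int\Lambda_r(|\mathsf K|^q)\,dr .$$
If $|\mathsf K(r,e)|\le\varpi(e)^\gamma g(r)$ with $\gamma\le1/(4q)$, part (a) therefore gives
$$\Big\|\int\mathsf K\,d\tilde\Pi\Big\|_q\le C\Big(\lambda\int g^2w_r\,dr\Big)^{1/2}+C\Big(\lambda\int g^qw_r\,dr\Big)^{1/q}.\tag{EC.7}$$
The first term alone bounds the corresponding integral against $W$. Now use (EC.6).

(c) Let $P,P'$ be two age measures with cutoffs $H,H'$, and put $x=P[0,H]$ and $x'=P'[0,H']$. Then
$$\int_{[0,H']}\theta\,dP'-\int_{[0,H]}\theta\,dP=\vartheta\,(x'-x)+\int_{[0,H]}(\theta-\vartheta)\,d(P'-P),\tag{EC.8}$$
where $\vartheta$ is the $P'$-average of $\theta$ between $H$ and $H'$. If that interval has no mass, take $\vartheta=\theta(H)$. With $P=\bar P_t$ and $P'=P_t$, this gives
$$\mathcal E=(\vartheta-\bar\theta)\big[Q-\bar Q-(P_t-\bar P_t)[0,\bar H_t]\big].\tag{EC.9}$$
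By Doob's inequality, $\Upsilon_t=\sup_a|(P_t-\bar P_t)[0,a]|$ has $L^q$ norm at most $\mathsf C_t\sqrt\lambda$.

Write $Q-\bar Q=\chi(X-\bar X)$ with $\chi\in[0,1]$, and substitute (EC.9) into (3). The result is the linear equation of Lemma EC.1 with kernel $k_\vartheta$ and an input bounded by $|M|+C\bar F*\Upsilon$. Applying (EC.1) pathwise gives $\|\hat X_t\|_q\le\mathsf C_t$. The same bound for $\hat Y_t$ follows from (4).

Assumptions 1(ii) and 2 give $|\theta'(a)|\,da\le Cw_t\lambda^{-1}\bar P_t(da)$ on $[0,t]$. Hence
$$|\vartheta-\bar\theta|\le Cw_t\lambda^{-1}\big|\bar P_t[0,H_t]-\bar Q\big|\le Cw_t\lambda^{-1}\big(|Q-\bar Q|+\Upsilon_t\big).$$
With (EC.9), this yields $\|\mathcal E(t)\|_q\le\mathsf C_t$. Since $\phi_t$ has bounded variation, $|(P_t-\bar P_t)(\phi_t)|\le C\Upsilon_t$. The other bounds follow from (EC.4) and (EC.5).

(d) The arrival rates agree. For completions, put $T_t(a_0)=(\nu_t-\bar\nu_t)[a_0,\infty)$. Integration by parts bounds their contribution by
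$$C|T_t(0)|+C\int_0^\infty\bar F(a_0)^{-1/50}|T_t(a_0)|\,da_0 .$$
By (EC.3) and (EC.4), for $a_0\le t$ the variable $T_t(a_0)$ is a martingale integral plus
$$\int_{a_0}^t\big[f(u)(Q-\bar Q)(t-u)-\bar F(u)(\Gamma-\bar\Gamma)(t-u)\big]du-\bar F(a_0)(Q-\bar Q)(t-a_0).$$
The martingale kernel is at most $\bar F(a_0)^{1/16}\bar F(t-r)^{1/16}\varpi^{1/8}$. So (EC.7) and (c) give $\|T_t(a_0)\|_2\le\mathsf C_t\sqrt\lambda\,\bar F(a_0)^{1/16}$, which suffices.

For rings, moving the cutoff from $H_t$ to $\bar H_t$ costs at most $C(|Q-\bar Q|+\Upsilon_t)$. Integration by parts bounds the rest by
$$C\Upsilon_t+C\int_0^\infty|(P_t-\bar P_t)(a,\infty)|\,da .$$
The integrand has $L^2$ norm $\bar P_t(a,\infty)^{1/2}\le\mathsf C_t\sqrt\lambda\,e^{-\theta_0a/4}$. ∎

### EC.1.4. Comparison with a Random Walk

Fix a terminal time $t$. Let $S_s$ be the increment over $(s,t]$ of an independent walk that jumps up at rate $I$ and down at rate $\bar\Lambda^-$. Its mean is $\bar X(t)-\bar X(s)$. For bounded $\varphi$ on $\mathbb Z$, put $u(s,i)=\mathbb E\varphi(i+S_s)$. The compensation formula for the jumps of $X$ gives
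$$\mathbb E\varphi(X(t))=\mathbb Eu(s_0,X(s_0))+\int_{s_0}^t\mathbb E\Big[A_s\big\{u(s,X(s))-u(s,X(s)-1)\big\}\Big]ds.\tag{EC.10}$$

**Lemma EC.3.** *For $0<t\le T$, $b\in\mathbb R$, and $d\ge\delta$,*
$$\|\ell(\hat X_t-b,d)\|_4\le\mathsf C_t\big(d/\sqrt{t\wedge1}\big)^{1/12}.$$

*Proof.* Suppose $d\le1$. Choose $\varphi\in[0,1]$ equal to one on the integers corresponding to $|\hat X_t-b|\le d$, with increments at most $\delta/d$ and sum at most $Cd/\delta$.

Take $s_0=t-\tau$, where $\tau=t\wedge d^{4/3}$. The upward jumps of $S_{s_0}$ are Poisson, so its atoms are at most $\mathsf C_t(\lambda\tau)^{-1/2}$. Thus (EC.10) gives
$$\mathbb P(|\hat X_t-b|\le d)\le\mathsf C_t\big(d/\sqrt\tau+\tau/d\big).$$
Probabilities are at most one, so the left side is at most $\mathsf C_t(d/\sqrt{t\wedge1})^{1/3}$ for every $d\ge\delta$. Summing over the radii $2^id$ bounds $\mathbb E\ell^4$ by the same expression. ∎

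## EC.2. Generator Comparison and Derivative Bounds

**Proposition EC.1.** *Let $T\ge1/2$ and $\delta\le\rho\le1$. Let $h$ be Lipschitz and vanish outside $[b-\rho,b+\rho]$, and suppose $h'$ has total variation at most one. Then*
$$\big|\mathbb Eh(\hat X_T)-\mathbb Eh(\hat Y_T)\big|+\big|\mathbb E[U_Th(\hat X_T)]-\mathbb E[U_T^Yh(\hat Y_T)]\big|\le\mathsf C_T\,\delta\,\rho^{1/24}\langle b\rangle^{-j}.$$

We prove the bound for the second difference. The proof for the first is identical with the coordinate $x_*$ below held equal to one.

### EC.2.1. Smoothed Equation and Hybrid Inputs

Fix a smooth probability density $\varrho$ supported in $[0,1]$. Let $\psi$ vanish on $(-\infty,0]$ and satisfy $\psi''(y)=\delta^{-1}\varrho(y/\delta)$. Put
$$\psi_t(y)=\psi(y-z_t)-\psi(-z_t),\qquad \tilde h(y)=\int h(y-y')\psi''(y')\,dy' .$$
Then $|\psi_t-\pi_t|\le\delta$ and $|\tilde h-h|\le\delta$. The function $\tilde h$ vanishes outside $[b-2\rho,b+2\rho]$, and $|\tilde h|+|\tilde h'|\le C$. Moreover, $\tilde h''=\int\psi''(\cdot-b')\,\mathfrak m(db')$ for a signed measure $\mathfrak m$ of total variation at most one.

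Adjoin to $[0,T]$ a second copy $*$ of the time $T$. Set $k(*,r)=\partial_tk(T,r)$ and $\eta_{s,e}(*)=\dot\eta_{s,e}(T)$. For a bounded input $g$ on $[0,T]\cup\{*\}$, define
$$x_t=g(t)+\int_0^tk(t,r)\psi_r(x_r)\,dr,\qquad \Psi(g)=x_*\,\tilde h(x_T).$$
By (EC.1), $|x_T|+|x_*|\le C\mathcal N$, where
$$\mathcal N=1+|g(T)|+|g(*)|+\int_0^T\langle T-t\rangle^{-p}|g(t)|\,dt$$
and $p$ is large.

Let $M^s=\int_{[0,s]}\eta\,d\tilde\Pi$ and $N^s=\int_{(s,T]}\eta\,dW$. Let $x^s$ be the solution with the hybrid input $g^s=\delta(M^s+N^s)$.

The process $\hat X$ solves the smoothed equation with input $g^T$ plus an error of $L^q$ norm $\mathsf C_t\delta$. The difference $g^s-g^T$ vanishes before $s$. Thus (EC.1) and Lemma EC.2 give, for $s\le t\le T$,
$$\begin{gathered}\|\mathcal N(g^s)\|_q\le\mathsf C_T,\qquad \|x_t^s-\hat X_t\|_q\le\mathsf C_s\big(\sqrt{(t-s)\wedge1}+\delta\big),\\ \|x_*^T-U_T\|_q\le\mathsf C_T\delta,\qquad |x_T^0-\hat Y_T|+|x_*^0-U_T^Y|\le C\delta.\end{gathered}\tag{EC.11}$$

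Let $R$ be the resolvent of Lemma EC.1 for $\vartheta=\bar\theta$ and $\chi(r)=\psi_r'(x_r)$. Define $R(*,r)$ by the same equation, and abbreviate $\psi''_v=\psi''(x_v-z_v)$. For directions $\eta,\zeta$ that vanish before $s$, differentiation gives
$$\begin{aligned}D_\eta x_t&=\xi_t^\eta:=\eta(t)+\int_s^tR(t,v)\chi(v)\eta(v)\,dv,\\ D_\zeta\xi_t^\eta&=\int_s^tR(t,v)\,\psi''_v\,\xi_v^\eta\xi_v^\zeta\,dv,\\ D_\zeta R(t,r)&=\int_r^tR(t,v)\,\psi''_v\,\xi_v^\zeta R(v,r)\,dv.\end{aligned}\tag{EC.12}$$
Write $|\eta|_s=\sup_t\langle t-s\rangle^p|\eta(t)|$. By Lemma EC.1, including at $t=*$,
$$|R(t,v)|\le C\langle t-v\rangle^{-p},\qquad |\xi^\eta_t|\le C|\eta|_s\langle t-s\rangle^{-p},\qquad |\xi_t^\zeta|\le C\sup|\zeta|.\tag{EC.13}$$

### EC.2.2. Smoothing by the Arrival Noise

Fix $s$, and work with an input $g^s+\delta g'$, where $g'$ is $\mathcal F_s$-measurable and $\sup|g'|\le C$. Let $\tau_0\le1$ be a small constant. For $s\le t'<t\le T$, the *window* of $(t',t]$ is $(t-\tau,t]$, where $\tau=(t-t')\wedge\tau_0$.

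Let $Z$ be the arrival component of $W$ on the window, normalized to be standard normal. Write $\mathbb E_Z$ for integration over $Z$, with $\mathcal F_s$ and the part of $W$ orthogonal to $Z$ held fixed. The input depends on $Z$ through $\varsigma Z\zeta$, where
$$\varsigma^2=\lambda^{-1}\int_{t-\tau}^tI\in[\tau/w_s,\,\tau w_s].$$
Here $\zeta$ is the $I$-weighted average of the arrival responses over the window. It is bounded, vanishes up to time $t-\tau$, and satisfies $|\zeta(t)-1|\le C\tau$. By (EC.12), we can choose $\tau_0$ so that
$$\xi_t^\zeta\in[1/2,2].$$
Thus $x_t$ increases in $Z$ with slope in $[\varsigma/2,2\varsigma]$, while the path up to $t'$ does not depend on $Z$.

For a smooth function $\varphi$ and a smooth functional $B$, Gaussian integration by parts gives
$$\mathbb E_Z[\varphi'(x_t)B]=\mathbb E_Z\Big[\varphi(x_t)\,(Z-\partial_Z)\frac{B}{\varsigma\,\xi_t^\zeta}\Big].\tag{EC.14}$$
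On functionals of the input, $\partial_Z=\varsigma D_\zeta$.

A *weight* $\Theta$ is a product of $\mathcal N^{j+1}$ and at most two factors $\langle Z'\rangle$, where each $Z'$ is a window variable. Weights have $L^q$ norms at most $\mathsf C_T$.

**Lemma EC.4.** *Put $d=\sqrt\tau+\delta$. For every weight $\Theta$, every $b'\in\mathbb R$, and every $\rho'\ge\delta$,*
$$\mathbb E_Z[\Theta\,\psi''(x_t-b')]\le\mathsf C_s\,d^{-1}\,\mathbb E_Z[\Theta\,\ell(x_t-b',d)],\tag{EC.15}$$
$$\mathbb E_Z[\Theta\,\mathbb I\{|x_t-b'|\le2\rho'\}]\le\mathsf C_s\min\{\rho'\tau^{-1/2},\ \rho'^{1/2}\tau^{-1/4}\}\,\mathbb E_Z\Theta.\tag{EC.16}$$

*Proof.* If $\sqrt\tau\le\delta$, then (EC.15) holds pointwise. Otherwise, the slope bound gives $\int\psi''(x_t(z)-b')\,dz\le2/\varsigma$. The left side of (EC.15) is thus at most $2\varsigma^{-1}\sup e^{-z_0^2/2}\Theta(z_0)$, where the supremum is over $z_0$ with $|x_t(z_0)-b'|\le\delta$.

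Each factor of $\Theta$ is at least one and is $\mathsf C_s$-Lipschitz in $Z$. For such $z_0$ and all $|z|\le1$, therefore,
$$\Theta(z_0)\le\mathsf C_s\langle z_0\rangle^{j+3}\Theta(z),\qquad 1+|x_t(z)-b'|/d\le\mathsf C_s\langle z_0\rangle .$$
The Gaussian factor absorbs the powers of $\langle z_0\rangle$. Averaging over $|z|\le1$ proves (EC.15).

The indicator in (EC.16) is at most $\int_{|b''-b'|\le3\rho'}\psi''(x_t-b'')\,db''$. This gives the first bound in (EC.16). The second is its geometric mean with the trivial bound. ∎

### EC.2.3. Second and Third Derivatives

Define $V_s(g)=\mathbb E\Psi(g+\delta N^s)$, where the expectation is over $W$.

**Lemma EC.5.** *Put $\tau=(T-s)\wedge\tau_0$. There is an $\mathcal F_s$-measurable variable $\mathcal B_s$ such that*
$$|D^2V_s(\delta M^s)[\eta,\eta']|+|D^3V_s(\delta M^s+\delta g')[\eta,\eta,\eta]|\le\mathcal B_s$$
*whenever $\eta,\eta'$ vanish before $s$, $|\eta|_s,|\eta'|_s\le1$, and $\sup|g'|\le C$. It satisfies*
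$$\|\mathcal B_s\|_2\le\mathsf C_s\langle T-s\rangle^{-p}\langle b\rangle^{-j}(s\wedge1)^{-1/24}\times\begin{cases}\rho^{1/2}\tau^{-5/4},&T-s>\rho,\\ \tau^{-23/24},&T-s\le\rho.\end{cases}$$

*Proof.* The shift $\delta g'$ changes $x_t$ by at most $C\delta$. It thus changes weights, and factors $\ell(\cdot,d)$ with $d\ge\delta$, by bounded multiples. So the estimates below are uniform in $g'$. Write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$.

*Step 1: Form of the derivatives.* By (EC.12),
$$\begin{aligned}D^2\Psi[\eta,\eta']={}&\tilde h''(x_T)\,x_*\xi_T^\eta\xi_T^{\eta'}+\tilde h'(x_T)\big(\xi_T^\eta\xi_*^{\eta'}+\xi_*^\eta\xi_T^{\eta'}\big)\\&+\int_s^T\psi''_t\big[\tilde h'(x_T)x_*R(T,t)+\tilde h(x_T)R(*,t)\big]\xi_t^\eta\xi_t^{\eta'}\,dt .\end{aligned}$$
Call an expression *ordinary* if it has the form
$$\tilde h^{(i)}(x_T)\,\psi''_{t_1}\cdots\psi''_{t_l}\,B,\qquad i\le2,\quad l\le2,$$
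integrated over the times $t_1,\dots,t_l$. Here $B$ is a product of factors $R$, $\xi$, reciprocals $1/\xi_t^\zeta$ at window endpoints, and at most one $x_*$.

The second derivative is a sum of ordinary terms. The third is a sum of ordinary terms and the *singular* terms
$$\tilde h'''(x_T)B\qquad\text{and}\qquad\int_s^T\tilde h^{(i)}(x_T)\,\psi'''(x_t-z_t)\,B\,dt,\quad i\le1 .$$

Every product $B$ contains a chain $R(t_*,v_1)R(v_1,v_2)\cdots\xi^\eta_{v_m}$ that starts at $t_*\in\{T,*\}$, or simply a factor $\xi^\eta_{t_*}$. The rules (EC.12) preserve this property. Hence (EC.13) gives
$$|B|\le C\langle T-s\rangle^{-p}\mathcal N .$$
Every term also vanishes unless $|x_T-b|\le2\rho$, in which case $1\le C\langle b\rangle^{-j}\mathcal N^j$. Each bound below thus carries the factor $\mathsf C_s\langle T-s\rangle^{-p}\langle b\rangle^{-j}$. We suppress it by writing $\lesssim$.

*Step 2: Ordinary terms.* Order the times as $s=t_0<t_1<\dots<t_l<t_{l+1}=T$. Let $\tau_m$ be the length of the window of $(t_{m-1},t_m]$. We claim that
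$$\big|\mathbb E_s[\tilde h^{(i)}(x_T)\psi''_{t_1}\cdots\psi''_{t_l}B]\big|\lesssim\rho^{1/2}\,\tau_1^{-1/2}\cdots\tau_l^{-1/2}\,\tau_{l+1}^{-3/4}\,\mathbb E_s\Theta.\tag{EC.17}$$
For $i\le1$, apply (EC.16) in the last window. Then apply (EC.15) in the earlier windows, in reverse order. The factors $\psi''_{t_m}$ do not depend on later window variables, so this proves the claim.

For $i=2$, first apply (EC.14) with $\varphi=\tilde h'$ in the last window. By (EC.12), this replaces $\tilde h''(x_T)B$ by a quantity
$$\lesssim\tau_{l+1}^{-1/2}\,\Theta\,\mathbb I\{|x_T-b|\le2\rho\}\Big(1+\int_{T-\tau_{l+1}}^T\psi''_v\,dv\Big).$$
Treat the constant in the parentheses as before. For the integral, split the last window at $v$ and use (EC.16) and then (EC.15). This contributes
$$\rho^{1/2}\int_{T-\tau_{l+1}}^T(v-T+\tau_{l+1})^{-1/2}(T-v)^{-1/4}\,dv\le C\rho^{1/2}.$$
This proves (EC.17). For $l=0$, the same argument allows $B$ an extra factor equal to the last window variable.

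Integrating (EC.17) over the times shows that each ordinary term has $L^2$ norm $\lesssim\rho^{1/2}\tau^{-3/4}$. The resulting powers of $\langle T-s\rangle$ are absorbed in $\mathsf C_s$.

*Step 3: Singular terms at $t<T$.* Let $\tau_1$ and $\tau_2$ be the window lengths of $(s,t]$ and $(t,T]$, and put $d=\sqrt{\tau_1}+\delta$.

If $\sqrt{\tau_1}>\delta$, apply (EC.14) in the first window with $\varphi=\psi''(\cdot-z_t)$. The $\partial_Z$ part consists of ordinary terms. The remaining part is
$$\lesssim d^{-1}\,\mathbb E_s\big[\Theta\,\psi''_t\,\mathbb I\{|x_T-b|\le2\rho\}\big].$$
By (EC.16) and then (EC.15), this is
$$\lesssim\rho^{1/2}\,\tau_2^{-1/4}\,d^{-2}\,\mathbb E_s[\Theta\,\ell(x_t^s-z_t,d)].\tag{EC.18}$$
If $\sqrt{\tau_1}\le\delta$, then $|\psi'''|\le Cd^{-2}\ell(\cdot,d)$, and (EC.18) follows from (EC.16) alone.

For any level $b'$,
$$\ell(x_t^s-b',d)\le\ell(\hat X_t-b',d)\,\big(1+|x_t^s-\hat X_t|/d\big)^2 .$$
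Hölder's inequality, (EC.11), and Lemma EC.3 therefore give
$$d^{-2}\,\|\Theta\,\ell(x_t^s-b',d)\|_2\le\mathsf C_s\,\tau_1^{-23/24}(s\wedge1)^{-1/24}.\tag{EC.19}$$
The integral of (EC.18) over $t$ thus has $L^2$ norm $\lesssim\rho^{1/2}\tau^{-1/4}(s\wedge1)^{-1/24}$.

*Step 4: The term $\tilde h'''(x_T)B$.* Suppose $T-s>\rho$. Apply (EC.14) in the window of $(s,T]$. Apart from ordinary terms, this leaves
$$\varsigma^{-1}\mathbb E_s\big[\tilde h''(x_T)\,ZB/\xi_T^\zeta\big].$$
By (EC.17), its $L^2$ norm is $\lesssim\rho^{1/2}\tau^{-5/4}$.

Suppose instead that $T-s\le\rho$. Write $\tilde h'''=\int\psi'''(\cdot-b')\,\mathfrak m(db')$ and argue as in Step 3, with $t=T$, level $b'$, and no second window. By (EC.19), the nonordinary part has $L^2$ norm $\lesssim\tau^{-23/24}(s\wedge1)^{-1/24}$.

The bounds in Steps 2 and 3 are smaller than those of Step 4 in both cases. ∎

### EC.2.4. Proof of Proposition EC.1

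Give inputs the norm of $L^4$ with respect to Lebesgue measure plus unit atoms at $T$ and $*$. For fixed parameters, Gronwall's inequality shows that the first four derivatives of $\Psi$ are bounded multilinear forms on this space, with norms growing at most linearly in the input.

The Gaussian increment $N^s-N^{s'}$ has third moment $O(|s-s'|^{3/2})$ in this norm. Taylor expansion along a partition therefore gives, for almost every $s$,
$$\partial_sV_s=-\frac{\delta^2}2\int D^2V_s[\eta_{s,e},\eta_{s,e}]\,\bar\Lambda_s(de).$$
The path $s\mapsto M^s$ is absolutely continuous apart from finitely many jumps. Apply the chain rule to $V_s(\delta M^s)$, compensate the jumps, and expand each jump to second order. This gives
$$\begin{aligned}|\mathbb E\Psi(g^T)-\mathbb E\Psi(g^0)|\le{}&\frac{\delta^2}2\int_0^T\mathbb E\Big|\int D^2V_s(\delta M^s)[\eta_{s,e},\eta_{s,e}]\,(\Lambda_s-\bar\Lambda_s)(de)\Big|\,ds\\&+C\delta^3\int_0^T\mathbb E\Big[\mathcal B_s\int|\eta_{s,e}|_s^3\,\Lambda_s(de)\Big]ds .\end{aligned}$$
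Use (EC.6) with $\gamma=1/100$. The integrand in the first term, together with its age derivative, is at most $C\mathcal B_s\varpi^{1/50}$. Lemma EC.2(a,d) and the Cauchy–Schwarz inequality bound the right side by $\delta\int_0^T\mathsf C_s\|\mathcal B_s\|_2\,ds$.

Choose $p$ large enough to absorb the powers of $\langle T-s\rangle$ in $\mathsf C_s$. Lemma EC.5 then gives
$$|\mathbb E\Psi(g^T)-\mathbb E\Psi(g^0)|\le\mathsf C_T\,\delta\,\rho^{1/24}\langle b\rangle^{-j}.$$

It remains to remove the smoothing. The difference $U_Th(\hat X_T)-\Psi(g^T)$ is at most
$$C|U_T-x_*^T|+|x_*^T|\big(|\hat X_T-x_T^T|+\delta\big)$$
in absolute value. It vanishes unless $\hat X_T$ or $x_T^T$ lies in $[b-2\rho,b+2\rho]$. The indicator of that event is at most
$$C\langle b\rangle^{-j}\big(\langle\hat X_T\rangle+\langle x_T^T\rangle\big)^j\big(1+|\hat X_T-x_T^T|/\delta\big)^2\,\ell(\hat X_T-b,\rho).$$
By (EC.11) and Lemma EC.3, the difference has mean at most $\mathsf C_T\delta\rho^{1/12}\langle b\rangle^{-j}$. The same argument applies to $U_T^Yh(\hat Y_T)-\Psi(g^0)$, with (EC.16) at $s=0$ in place of Lemma EC.3. ∎

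## EC.3. Proof of Theorem 1 and Related Results

### EC.3.1. A Local Limit Estimate

**Lemma EC.6.** *Let $S$ be a difference of independent Poisson variables, with variance $v\ge1$. Let $\varphi$ be the standard normal density. For $i\in\mathbb Z$ and $y=(i-\mathbb ES)/\sqrt v$,*
$$|\sqrt v\,\mathbb P(S=i)-\varphi(y)|\le Cv^{-1/2}\langle y\rangle^{-j-2}.$$

*Proof.* Let $\omega$ be the characteristic function of the standardized variable. From its explicit form, $\log\omega(t)+t^2/2$ and each of its derivatives are at most $Cv^{-1/2}\langle t\rangle^3$. Also $|\omega(t)|\le e^{-2t^2/\pi^2}$ for $|t|\le\pi\sqrt v$.

On that interval, each derivative of $\omega(t)-e^{-t^2/2}$ is therefore at most $Cv^{-1/2}e^{-t^2/6}$. Fourier inversion gives, for each integer $l\ge0$,
$$(\mathrm iy)^l\sqrt v\,\mathbb P(S=i)=\frac1{2\pi}\int_{-\pi\sqrt v}^{\pi\sqrt v}e^{-\mathrm ity}\omega^{(l)}(t)\,dt .$$
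Subtract the corresponding Gaussian formula, and use $l=0$ and one $l\ge j+2$. ∎

### EC.3.2. Proof of Theorem 1

Write $\mathsf C=\mathsf C_T$. The slope argument of Section EC.2.2 applies to (4) with $\chi$ a difference quotient. Thus $Y(T)$ is strictly increasing in the last window variable and has no atoms. By (EC.11) and (EC.16),
$$\mathbb P(|\hat Y_T-b|\le\delta)\le\mathsf C\delta\langle b\rangle^{-j}.$$
It therefore suffices to treat an integer threshold $y=m$. Put $b=\delta(m-\bar X(T))$ and $s_0=T-1/2$.

For $s\in[s_0,T)$, let $\Sigma_s=\lambda^{-1}\int_s^T(I+\bar\Lambda^-)$. Then
$$(T-s)/\mathsf C\le\Sigma_s\le\mathsf C(T-s).$$
If $\Sigma_{s_0}<\delta^2$, then $\delta\ge1/\mathsf C$, and (5) follows from Lemma EC.2(c) and Markov's inequality. So assume $\Sigma_{s_0}\ge\delta^2$.

*Step 1: Two representations.* Let $\varphi_s$ and $\Phi_s$ be the centered normal density and distribution function with variance $\Sigma_s$. Let $p_s$ be the mass function of the walk increment $S_s$ with terminal time $T$. Identity (EC.10) and Itô's formula give
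$$\mathbb P(X(T)\ge m)=\mathbb P(X(s_0)+S_{s_0}\ge m)+\int_{s_0}^T\mathbb E\big[A_s\,p_s(m-X(s))\big]ds,\tag{EC.20}$$
$$\mathbb P(Y(T)\ge m)=\mathbb E\Phi_{s_0}(\hat Y_{s_0}-b)+\int_{s_0}^T\mathbb E\big[\delta A^Y_s\,\varphi_s(\hat Y_s-b)\big]ds.\tag{EC.21}$$
Note that $m-X(s)-\mathbb ES_s=(b-\hat X_s)/\delta$.

The times with $\Sigma_s<\delta^2$ form an interval of length at most $\mathsf C\delta^2$. On it,
$$p_s(m-X(s))\le C\langle\hat X_s-b\rangle^{-j},\qquad \varphi_s(y)\le C\Sigma_s^{-1/2}\langle y\rangle^{-j}.$$
Since $\langle y-b\rangle^{-j}\le\langle y\rangle^j\langle b\rangle^{-j}$, this interval contributes at most $\mathsf C\delta\langle b\rangle^{-j}$ to each formula. From now on, take $\Sigma_s\ge\delta^2$.

*Step 2: Replacing the walk by a Gaussian kernel.* By Lemma EC.6,
$$|p_s(m-X(s))-\delta\varphi_s(\hat X_s-b)|\le\mathsf C\delta^2\Sigma_s^{-1}\langle b\rangle^{-j}\langle\hat X_s\rangle^j\,\ell\big(\hat X_s-b,\sqrt{\Sigma_s}\big).$$
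Multiply by $|A_s|$ and use Lemmas EC.2(c) and EC.3. The expectation is at most $\mathsf C\delta\Sigma_s^{-23/24}\langle b\rangle^{-j}$, which is integrable in $s$.

Next, sum the estimate of Lemma EC.6 over the tail that does not contain the mean, and compare the Gaussian sum with its integral. This shows that the first term of (EC.20) is within $\mathsf C\delta\langle b\rangle^{-j}$ of $\mathbb E\Phi_{s_0}(\hat X_{s_0}-b)$.

Thus (EC.20) has the form (EC.21), with $(\hat X,A)$ in place of $(\hat Y,A^Y)$, up to an error $\mathsf C\delta\langle b\rangle^{-j}$.

*Step 3: The initial terms.* Take a smooth partition of unity $\{\chi_0(\cdot-i):i\in\mathbb Z\}$, with $\chi_0$ supported in $[-1,1]$.

Suppose $b\ge0$, and split $\Phi_{s_0}(\cdot-b)$ by this partition. The derivative of the $i$th piece has total variation at most $\mathsf C$. For $i\le b/2$, it has total variation at most $\mathsf C\langle b\rangle^{-j}$. Apply Proposition EC.1 at time $s_0$, with $\rho=1$ and exponent $j+2$, and sum over $i$. The initial terms then differ by at most $\mathsf C\delta\langle b\rangle^{-j}$. For $b<0$, use $1-\Phi_{s_0}$ instead.

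*Step 4: The drift terms.* Put $\rho=\sqrt{\Sigma_s}\wedge1$, and split $\varphi_s(\cdot-b)$ by the functions $\chi_0((\cdot-b)/\rho-i)$. The $i$th piece is supported within distance $\rho$ of $b+i\rho$. Its derivative has total variation at most $\mathsf C\rho^{-2}\langle i\rangle^{-j-2}$. Multiplying the piece by $\pi_s$ increases this bound by a factor of at most $C\langle b+i\rho\rangle$.

Use the drift formula (EC.5) and its counterpart for $Y$. Apply Proposition EC.1 at time $s$ to each piece, with exponent $j+1$. The terms involving $\mathcal E$ contribute at most $\mathsf C\delta\Sigma_s^{-1/2}\langle b\rangle^{-j}$. Summing over $i$ gives
$$\big|\mathbb E[\delta A_s\varphi_s(\hat X_s-b)]-\mathbb E[\delta A_s^Y\varphi_s(\hat Y_s-b)]\big|\le\mathsf C\delta\,(T-s)^{-1+1/48}\langle b\rangle^{-j}.$$
This is integrable in $s$, and (5) follows. ∎

### EC.3.3. Proofs of Corollary 1 and Proposition 1

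For 1-Lipschitz $h$, the error is at most $\int|\mathbb P(X(T)\ge y)-\mathbb P(Y(T)\ge y)|\,dy$. Use (5) with $j=2$. For the abandonment rate, take expectations in (EC.4). Then use $\mathbb EP_T=\bar P_T$, the bound on $\mathcal E$, and $h(y)=(y-n)^+$. ∎

For Proposition 1, absence of atoms was shown above. Suppose $\mathbb E|X(T)-x_0|\le D$ for some constants $x_0$ and $D\ge1$. At least half of the mass of $X(T)$ then lies on at most $4D+1$ integers, so some atom has mass at least $1/(10D)$. Every distribution without atoms is therefore at Kolmogorov distance at least $1/(20D)$. Lemma EC.2(c) permits $D=Cw^K\sqrt\lambda$. ∎

## EC.4. Proof of Theorem 2

Part (a) follows from Corollary 1 by conditioning on $I$. In the rest of the proof, constants may also depend on $\kappa,\sigma,\alpha$.

### EC.4.1. Intensity Estimates

We use the following bounds for the stationary process (6), from Huang, Ji, and Zhang (2026, Sections EC.1.3 and EC.3.3). For each $q$ and all sufficiently large $\lambda$,
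$$\mathbb E\sup_{[0,1]}\big[(I/\lambda)^q+(\lambda/I)^q\big]\le C_q,\qquad \mathbb E\sup_{[0,1]}|I-\lambda|^q\le C_q\lambda^{q(1+\alpha)/2}.$$
Summing over unit intervals gives $\mathbb Ew^q\le C_q$ for $q\ge2$, uniformly in $T$. This proves the first assertion of (b).

Consider two rate functions, and let $\Delta$ denote the differences between their fluid quantities. By (EC.8),
$$\Delta\bar\Gamma=\vartheta\,\Delta\bar Q+\epsilon,\qquad \vartheta\in[\theta_0,\theta_1],\qquad |\epsilon|\le\theta_1\,\bar G*|\Delta I|.\tag{EC.22}$$
Suppose $\Delta I\ge0$ and $\Delta I=0$ before $T-\tau_1$. Equation (1), (EC.22), and Gronwall's inequality give, for a small constant $\tau_1\le1$,
$$\Delta\bar X(T)\ge\big(\bar F(\tau_1)-C\tau_1\big)\int\Delta I\ge\tfrac12\int\Delta I.\tag{EC.23}$$

### EC.4.2. Anti-Concentration of the Fluid Path

Let $\mathcal G$ be the event that $I\in[\lambda/2,2\lambda]$ on $[T-\tau_1,T]$. Since $\alpha<1$, we have $\mathbb P(\mathcal G^c)\le C\lambda^{-2}$.

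The process $L=2\sqrt{I/(\sigma^2\lambda^\alpha)}$ satisfies
$$dL=\Big(\frac{k_\lambda-1/2}{L}-\frac\kappa2L\Big)dt+dB,\qquad k_\lambda=\frac{2\kappa\lambda^{1-\alpha}}{\sigma^2}.$$
Let $Z=(B(T)-B(T-\tau_1))/\sqrt{\tau_1}$. Condition on the path before $T-\tau_1$ and on the Brownian bridge over the last interval. For two values $z>z'$ of $Z$ for which $\mathcal G$ occurs, the corresponding paths satisfy
$$(L-L')'=-\Big(\frac\kappa2+\frac{k_\lambda-1/2}{LL'}\Big)(L-L')+\frac{z-z'}{\sqrt{\tau_1}} .$$
On $\mathcal G$, the coefficient in parentheses lies in $[\kappa/2,3\kappa/2]$. Hence $\Delta I\ge0$ and $\int\Delta I\ge c\lambda^{(1+\alpha)/2}(z-z')$.

By (EC.23), the values of $Z$ for which $\mathcal G$ occurs and $|\bar X(T)-y|\le d$ lie in an interval of length $Cd\lambda^{-(1+\alpha)/2}$. On $\mathcal G$, the variable $w$ is at most the larger of $2$ and its analogue for $[0,T-\tau_1]$, which does not depend on $Z$. Using Cauchy–Schwarz on $\mathcal G^c$, we obtain
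$$\mathbb E\big[w^{K+1}\,\mathbb I\{|\bar X(T)-y|\le d\}\big]\le Cd\,\lambda^{-(1+\alpha)/2}+C\lambda^{-1}.$$
Summing over $d=2^i\sqrt\lambda$ gives
$$\mathbb E\big[w^{K+1}\,\ell(\bar X(T)-y,\sqrt\lambda)\big]\le C\lambda^{-\alpha/2}.$$
Since $I(T)/\lambda\le w$, averaging (5) with $j=2$ proves (7).

### EC.4.3. Sharpness and the Steady State

Let $x_0$ be the fluid value at time $T$ for the constant rate $\lambda$. By (1), (EC.22), and (EC.1),
$$\mathbb E|\bar X(T)-x_0|\le C\lambda^{(1+\alpha)/2}.$$
Lemma EC.2(c) gives $\mathbb E|X(T)-\bar X(T)|\le C\sqrt\lambda$. The atom argument of Section EC.3.3 now proves the lower bound in (b).

For (c), use a two-sided stationary input, and start the queue empty at time $-T$. It is dominated by the stationary infinite-server system in which each customer stays for her patience time plus her service time. That system has finite mean and is empty with positive probability. By ergodicity, it is almost surely empty at some negative time. All queues started before that time coincide afterward.

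The number in system at time zero is therefore eventually constant as $T\to\infty$. By domination it also converges in $L^1$. This defines the stationary pair and gives convergence in total variation. The bounds in (b) are uniform in $T$, so they pass to the limit. ∎
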